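\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bhat}{\widehat{B}_n}
\newcommand{\Btil}{\widetilde{B}_n}
\newcommand{\Gahat}{\widehat{\Gamma}_n}
\newcommand{\Gatil}{\widetilde{\Gamma}_n}
\newcommand{\Sighat}{\widehat{\Sigma}_n}
\newcommand{\sighat}{\hat{\sigma}_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bG}{\mathbf{G}}
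\newcommand{\bH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Asymptotic normality of multivariate MM-estimates\\ for arbitrary designs and increasing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study MM-estimates for the multivariate linear model with elliptical errors, allowing the number $p$ of predictors to grow with the sample size $n$. Let $h$ be the largest leverage. We prove that all linear contrasts of the MM-estimate given by the absolute minimum are asymptotically normal if $h\to0$ and $h\log p$ stays below a small constant. Nothing else is assumed about the design. The condition is optimal up to the value of the constant: with a larger one a contrast may diverge, even for Gaussian errors. If every set of $o(n)$ observations has negligible joint leverage, we prove that the logarithm is not needed. For Gaussian predictors this gives the whole range $p/n\to0$. Earlier normality results for these estimates require a fixed $p$, or a single response and $hp^2\to0$.
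\end{abstract}

\section{Introduction}

Suppose that responses $y_i\in\Real^q$ and predictors $x_i\in\Real^p$ are related by the multivariate linear model
\begin{equation}\label{MLM}
y_i=B_0'x_i+u_i,\qquad 1\le i\le n,
\end{equation}
where $B_0\in\Real^{p\times q}$ and the errors $u_i$ are i.i.d.\ with distribution $F_0$. We keep $q$ and $F_0$ fixed, while $p$, $B_0$ and the $x_i$ may depend on $n$. The $n\times p$ matrix $X$ with rows $x_i'$ has rank $p$, and it is nonrandom unless we say otherwise. The leverages and their maximum are
\[
h_i=x_i'(X'X)^{-1}x_i,\qquad h=\max_i h_i\ge p/n .
\]

For errors with finite variance, $h\to0$ makes every linear contrast of the least squares estimate asymptotically normal (Huber \cite{Hu73}). The known conditions for robust estimates are much stronger. For M-estimates with a convex loss and $q=1$, Huber \cite{Hu73} assumed $hp^2\to0$, Yohai and Maronna \cite{YM} assumed $hp^{3/2}\to0$, Portnoy \cite{Po} assumed $(p\log n)^{3/2}/n\to0$ and a regular design, and Mammen \cite{Mam} assumed $hn^{1/3}(\log n)^{2/3}\to0$. For a nonconvex loss, the last two papers describe some root of the estimating equations, which need not be the minimizer. Huber \cite[Section 7.4]{Hu81} suggested that $h\to0$ might be enough when the convex loss and the errors are symmetric. Convex losses have also been treated for $p$ proportional to $n$, under more special assumptions on the design; see Lei et al.\ \cite{LBE}.

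The MM-estimates of Yohai \cite{Y} combine a high breakdown point with a high efficiency, and for this they use a bounded, hence nonconvex, loss. Kudraszow and Maronna \cite{KM} extended them to the model \eqref{MLM}. They proved asymptotic normality \cite[Theorem 6]{KM} for fixed $p$ and i.i.d.\ predictors, assuming sixth moments of the predictors and mixed moments that entail fourth moments of the errors, and they conjectured that weaker hypotheses suffice. The theory for fixed $p$ was also developed by Fasano et al.\ \cite{FMSY} for $q=1$, and by Lopuha\"a \cite{Lo1,Lo2} for structured covariance matrices and distributions that need not be elliptical. For growing $p$ and $q=1$, Davies \cite{Da} proved the consistency of S-estimates. The closest result to ours is that of Smucler \cite{Sm}. For $q=1$ he proved consistency of S- and MM-estimates when $p/n\to0$, and asymptotic normality when $hp^2\to0$, which forces $p^3/n\to0$. The latter result needs several further conditions on the design and three continuous derivatives of the loss, which excludes the bisquare function.

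In this paper we show that the relevant quantity is $h\log p$. There are constants $0<\eta_0\le\eta_1<\infty$ with the following properties. If $h\to0$ and $\limsup h\log p\le\eta_0$, then all contrasts of the absolute minimum are asymptotically normal, for every design (Theorem \ref{main}). For each $\eta>\eta_1$ this fails for some design with $h\to0$ and $h\log p\to\eta$ (Theorem \ref{sharp}). Thus for bounded $p$ the least squares condition $h\to0$ suffices, but in general it does not. We also remove the logarithm for designs that satisfy a uniform integrability condition (Theorem \ref{main2}). This covers Gaussian predictors whenever $p/n\to0$. The errors need not have any moments.

The proof of Theorem \ref{main} has two parts. First we construct a root of the estimating equations and study it as a function of the signs of the errors. Its discrete gradient turns out to be bounded independently of $p$. Poincar\'e-type inequalities and symmetry were used for convex losses in \cite{LBE}. Then we show that this root is the absolute minimum. For this we need a covering lemma for sets of the form $\{b:\sum_i\min(|b'x_i|^2,1)\le r\}$, which we derive from the theorem of Marcus et al.\ \cite{MSS}. That part draws on ideas from sparsification: counting the supports of short codewords \cite{KPS}, separating large and small residuals for a bounded loss \cite{CWW}, and the use of leverages in entropy bounds \cite{JLLS}.

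Section 2 contains the definitions and assumptions. Section 3 deals with consistency, Section 4 with asymptotic normality, and Section 5 with the optimality of the conditions. Section 6 concludes. The proofs are collected in the Appendix.

\section{Definitions and assumptions}

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and $\|\cdot\|$ for the operator norm. For positive definite $\Sigma$, put $d(u,\Sigma)=(u'\Sigma^{-1}u)^{1/2}$ and $d_i(B,\Sigma)=d(y_i-B'x_i,\Sigma)$. The letter $\Gamma$ always denotes a positive definite $q\times q$ matrix with determinant one. The estimates depend on two functions $\rho_0,\rho_1:\Real\to[0,1]$. The M-scale of a pair $(B,\Gamma)$ is
\[
s(B,\Gamma)=\inf\Big\{\sigma>0:\ \frac1n\sum_{i=1}^n\rho_0\big(d_i(B,\Gamma)/\sigma\big)\le\frac12\Big\}.
\]
An \emph{S-estimate} is a pair that minimizes $s$. To avoid questions of existence we allow an error of $1/n$ in this minimization.

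\begin{Def}[\cite{KM}]
Let $(\Btil,\Gatil)$ be an initial estimate, let $\sighat=s(\Btil,\Gatil)$, and put
\[
S(B,\Gamma)=\sum_{i=1}^n\rho_1\big(d_i(B,\Gamma)/\sighat\big).
\]
An \emph{MM-estimate} is a local minimum $(\Bhat,\Gahat)$ of $S$ with $S(\Bhat,\Gahat)\le S(\Btil,\Gatil)$. We call it \emph{absolute} if it is an absolute minimum. The associated scatter estimate is $\Sighat=\sighat^2\Gahat$.
\end{Def}

We make the following assumptions on the losses and the errors.

\medskip
\noindent(A1) For $j=0,1$, the function $\rho_j$ is even, $\rho_j(0)=0$, and $\rho_j$ is strictly increasing on an interval $[0,\kappa_j]$ and equal to $1$ on $[\kappa_j,\infty)$. It has a Lipschitz second derivative on $\Real$.

\smallskip
\noindent(A2) $F_0$ has a density $f_0^*(u'\Gamma_0^{-1}u)$, where $\det\Gamma_0=1$ and $f_0^*$ is nonincreasing.
\medskip

Define $\sigma_0$ by $\E\rho_0(d(u_1,\Gamma_0)/\sigma_0)=1/2$. Put $\Sigma_*=\sigma_0^2\Gamma_0$, $v_i=d(u_i,\Sigma_*)$, $\psi_j=\rho_j'$, $W(t)=\psi_1(t)/t$ and
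\[
\lambda_j=\frac1q\,\E\Big[\psi_j'(v_1)+(q-1)\frac{\psi_j(v_1)}{v_1}\Big].
\]

\noindent(A3) $\lambda_0>0$ and $\lambda_1>0$.

\begin{rmk}
The bisquare function $1-(1-t^2/\kappa^2)_+^3$ satisfies (A1). By formula \eqref{lambda} below, it satisfies (A3) whenever $f_0^*$ is strictly decreasing near zero, as for Gaussian and Student errors. The smoothness in (A1) is more than is assumed in \cite{KM} and less than in \cite{Sm}. The inequality $\rho_1\le\rho_0$, which gives the high breakdown point, plays no role here. The choice $\rho_1=\rho_0$ is allowed, so our results also apply to exact S-estimates.
\end{rmk}

To state the assumptions on the initial estimate, let
\[
D(B)=\sum_{i=1}^n\min(|B'x_i|^2,1).
\]
We call a random sequence $(B_n,\Gamma_n)$ \emph{consistent} if $D(B_n-B_0)/n\to0$ and $\Gamma_n\to\Gamma_0$ in probability.

\medskip
\noindent(A4) $(\Btil,\Gatil)$ is consistent.

\smallskip
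\noindent(A5) There are constants $\sigma_n\to\sigma_0$ such that $\sighat-\sigma_n=o_P(p^{-1/2})$.

\section{Consistency}

The first result is a preliminary one. It carries the argument of \cite{Da,Sm} over to several responses.

\begin{thm}\label{cons}
Assume (A1)--(A4) and $p/n\to0$. Then $\sighat\to\sigma_0$ in probability, every sequence of MM-estimates is consistent, and an absolute MM-estimate exists with probability tending to one.
\end{thm}

In particular, (A5) follows from (A4) when $p$ is bounded. For the usual initial estimate both assumptions hold for every design with $p/n\to0$.

\begin{prop}\label{Sest}
Assume (A1)--(A3) and $p/n\to0$. If $(\Btil,\Gatil)$ is an S-estimate, then (A4) and (A5) hold. In fact $\sighat-\sigma_n=O_P(n^{-1/2})$.
\end{prop}

\section{Asymptotic normality}

A \emph{contrast} is a nonrandom sequence $a_n\in\Real^p$, normalized by $a_n'(X'X)^{-1}a_n=1$. The two properties that we want to establish are
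\begin{gather}
(\Bhat-B_0)'a_n=\frac1{\lambda_1}\sum_{i=1}^n\big(a_n'(X'X)^{-1}x_i\big)\,W(v_i)\,u_i+o_P(1),\label{lin}\\
(\Bhat-B_0)'a_n\stackrel{d}{\longrightarrow}N_q(0,V),\qquad V=\frac{\E\psi_1(v_1)^2}{q\lambda_1^2}\,\Sigma_* .\label{clt}
\end{gather}
The matrix $V$ is the one found for fixed $p$ in \cite[Proposition 7]{KM}, so the tuning constants given there keep their meaning. Our main result is the following.

\begin{thm}\label{main}
Assume (A1)--(A4). There is $\eta_0>0$, depending only on $q$, $\rho_0$, $\rho_1$ and $F_0$, such that if
\begin{equation}\label{D1}
h\to0\qquad\text{and}\qquad\limsup_{n\to\infty}\,h\log p\le\eta_0,
\end{equation}
then the absolute MM-estimate satisfies \eqref{lin} and \eqref{clt} for every contrast. Moreover,
\[
\max_i|(\Bhat-B_0)'x_i|=O_P\Big(\sqrt{h\log(p/h)}\Big).
\]
\end{thm}

\begin{rmk}
There is no restriction on the proportion of predictors in or near a hyperplane, such as is used to prove consistency in \cite{KM,Sm}. For example, the theorem applies to a one-way layout with arbitrarily unequal groups, provided the smallest group size tends to infinity and is at least $\eta_0^{-1}\log p$.
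\end{rmk}

\begin{rmk}
By conditioning and passing to subsequences, the theorem holds for random predictors independent of the errors if \eqref{D1} holds in probability. The predictors may be dependent and need not have second moments. An example is $p=1$ and i.i.d.\ $x_i$ with $\Prob(|x_i|>t)=t^{-2}$ for $t\ge1$; see \cite{Mal} for the condition $h\to0$ in the i.i.d.\ case.
\end{rmk}

If $h$ is of order $p/n$, condition \eqref{D1} allows $p$ up to a constant multiple of $n/\log n$. To go further we use the largest joint leverage of $k$ observations,
\[
h(k)=\max_{\#\cI\le k}\Big\|(X'X)^{-1/2}\sum_{i\in\cI}x_ix_i'\,(X'X)^{-1/2}\Big\| .
\]
Note that $h(1)=h$. The next theorem applies to all MM-estimates, absolute or not.

\begin{thm}\label{main2}
Assume (A1)--(A5) and
\begin{equation}\label{D2}
h(k_n)\to0\quad\text{whenever}\quad k_n/n\to0 .
\end{equation}
Then every sequence of MM-estimates satisfies \eqref{lin} and \eqref{clt} for every contrast.
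\end{thm}

\begin{cor}\label{random}
Assume (A1)--(A5) and $p/n\to0$. For each $n$ let $x_1,\dots,x_n$ be i.i.d.\ and independent of the errors, with $Q=\E x_1x_1'$ nonsingular. Suppose that the variables $(a'x_1)^2/(a'Qa)$ are uniformly integrable over $a\ne0$ and $n$, and that
\[
\|n^{-1}Q^{-1/2}X'XQ^{-1/2}-I\|\to0\quad\text{in probability.}
\]
Then, for every sequence of MM-estimates and all nonrandom $a_n\neq0$,
\[
\sqrt n\,(a_n'Q^{-1}a_n)^{-1/2}(\Bhat-B_0)'a_n\stackrel{d}{\longrightarrow}N_q(0,V).
\]
\end{cor}

For a fixed distribution of the predictors, the hypotheses on $x_1$ reduce to $\E|x_1|^2<\infty$ with $Q$ nonsingular, and any initial estimate that converges in probability to $(B_0,\Gamma_0)$ may be used. For Gaussian predictors and an initial S-estimate, the only condition on the design is $p/n\to0$.

\section{Optimality of the conditions}

\begin{thm}\label{sharp}
Assume (A1)--(A3).
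\begin{itemize}
\item[(a)] If \eqref{lin} and \eqref{clt} hold for every contrast, then $h\to0$, and hence $p/n\to0$.
\item[(b)] There is $\eta_1<\infty$, depending only on $q$, $\rho_0$, $\rho_1$ and $F_0$, with the following property. For every $\eta>\eta_1$ there is a sequence of designs with $h\to0$, $h=O(p/n)$ and $h\log p\to\eta$ such that, if the initial estimate satisfies (A4), the absolute MM-estimate has a contrast with
\[
|(\Bhat-B_0)'a_n|\to\infty\quad\text{in probability.}
\]
\end{itemize}
\end{thm}

By Theorem \ref{main} and part (a), for bounded $p$ the absolute MM-estimate satisfies \eqref{lin} and \eqref{clt} for all contrasts if and only if $h\to0$. Part (a) also shows that these two properties cannot hold beyond the range $p/n\to0$. Part (b) shows that the logarithm in \eqref{D1} cannot be replaced by a function of smaller order. It also shows that \eqref{D2} cannot be replaced by $h=O(p/n)$ and $p/n\to0$.

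\section{Conclusions}

We have determined, up to a constant factor, the condition on $h$ and $p$ under which the absolute MM-estimate is asymptotically normal for every design. For designs satisfying \eqref{D2}, the classical limit holds for every MM-estimate, and $p$ may grow at any rate $o(n)$. We have not determined the best constant in \eqref{D1}, and the value of $\eta_0$ given by the proof is very small. Our arguments use the symmetry of the errors and the fact that $q$ is fixed.

\appendix
\section{Appendix}

\subsection{Notation and tools}

We replace $y_i$ by $\Sigma_*^{-1/2}(y_i-B_0'x_i)$ and $x_i$ by $(X'X)^{-1/2}x_i$, and transform all the estimates accordingly. Thus we may assume
\[
B_0=0,\qquad\Gamma_0=I,\qquad\sigma_0=1,\qquad X'X=I,\qquad h_i=|x_i|^2 .
\]
The letters $c$ and $C$ denote positive constants that depend only on $q$, $\rho_0$, $\rho_1$ and $F_0$ and may change from line to line. Throughout, $n$ is sufficiently large.

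We give $\Real^{p\times q}$ the trace inner product and write $X_ib=b'x_i\in\Real^q$. The adjoint map is $X_i^*t=x_it'$. For $z=(z_1,\dots,z_n)\in(\Real^q)^n$ and $q\times q$ matrices $A_i$ we have
\[
\sum_i|X_ib|^2=|b|^2,\qquad\Big|\sum_iX_i^*z_i\Big|\le|z|,\qquad
\Big\|\sum_iX_i^*A_iX_i\Big\|\le\Big\|\sum_i\|A_i\|\,x_ix_i'\Big\| ,
\]
and the last norm is at most $\max_i\|A_i\|$. Put $\bar q=q(q+1)/2$ and $\ell=\log(p/h)$, and let $\|\cdot\|_m$ be the $L^m$ norm. If $h\to0$ then $\ell\to\infty$. Since $\sum_ih_i^{\ell/2}\le h^{\ell/2}p/h$ for $\ell\ge2$,
\begin{equation}\label{max}
\|Y_i\|_\ell\le A\sqrt{h_i}\ \text{ for all } i\quad\Longrightarrow\quad\big\|\max_i|Y_i|\big\|_\ell\le 3A\sqrt h .
\end{equation}

Besides the inequalities of Hoeffding, Efron--Stein and Khintchine--Kahane, and the matrix Bernstein inequality \cite{Tr}, we use the following results.

\medskip
\noindent(T1) For a real function $f$ of $\eps\in\{-1,1\}^n$, let $\nabla_if$ be the change in $f$ when $\eps_i$ is reversed, and let $|\nabla f|^2=\sum_i(\nabla_if)^2$. Under the uniform distribution, $\|f-\E f\|_m\le C\sqrt m\,\big\||\nabla f|\big\|_m$ for $m\ge2$ \cite[Theorem 2]{BBLM}.

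\smallskip
\noindent(T2) Let $Z$ be a continuous process with values in a Euclidean space, indexed by a subset of a ball of radius one in $\Real^{\bar q}$. If $m\ge2\bar q$ and $\|Z(\theta)-Z(\tilde\theta)\|_m\le A|\theta-\tilde\theta|$, then
\[
\Big\|\sup_{|\theta-\tilde\theta|\le s}|Z(\theta)-Z(\tilde\theta)|\Big\|_m\le CA\sqrt s .
\]
This is Kolmogorov's chaining bound: the $C2^{j\bar q}$ links at scale $2^{-j}$ contribute at most $CA2^{-j/2}$.

\smallskip
\noindent(T3) If $\xi_1,\dots,\xi_n$ are independent vectors in the unit ball of $\Real^q$ and $f$ is convex and $1$-Lipschitz on $(\Real^q)^n$, then $f(\xi)$ exceeds its median by more than $s$ with probability at most $2\exp(-s^2/16)$ \cite[Section 4.1]{Ta}.

\smallskip
\noindent(T4) (Dual Sudakov inequality \cite[Section 3.3]{LT}.) Let $\|\cdot\|_*$ be a norm on a Euclidean space and $\xi$ a standard Gaussian vector. The Euclidean ball of radius $s$ contains a $\delta$-net for $\|\cdot\|_*$ with at most $\exp\{Cs^2(\E\|\xi\|_*)^2/\delta^2\}$ points.

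\smallskip
\noindent(T5) If $\sum_iw_iw_i'=I$ and $|w_i|^2\le\alpha$ for all $i$, the indices can be split into two classes such that $\|\sum w_iw_i'\|\le(2^{-1/2}+\alpha^{1/2})^2$ on each class \cite[Corollary 1.5]{MSS}.

\subsection{Consistency}

In this subsection $\rho$ is either $\rho_0$ or $\rho_1$, with the corresponding $\psi$, $\kappa$ and $\lambda$. We let $u\sim F_0$ and $M(t,\Sigma)=\E\rho(d(u-t,\Sigma))$. The function $M$ is continuous, and by (A1)
\begin{equation}\label{logscale}
\sup_d|\rho(d/\sigma)-\rho(d/\tilde\sigma)|\le C|\log(\sigma/\tilde\sigma)| .
\end{equation}
The proof of Theorem \ref{cons} rests on two lemmas.

\begin{lem}\label{ulln}
If $p/n\to0$, then $\E\sup_{b,\Sigma}\big|n^{-1}\sum_i\{\rho(d_i(b,\Sigma))-M(X_ib,\Sigma)\}\big|\to0$.
\end{lem}

\begin{proof}
The function $\rho(d_i(b,\Sigma))$ is a mixture, with weights not depending on $i$, of the indicators of the events $(u_i-X_ib)'A(u_i-X_ib)>1$, with $A$ symmetric. For given data these are sign conditions on $n$ cubic polynomials in $N=pq+\bar q$ variables. By Warren's theorem \cite{Wa} they produce at most $(Cn/N)^N$ patterns. Symmetrization and Hoeffding's inequality bound the expectation by $C\{(N/n)\log(Cn/N)\}^{1/2}$.
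\end{proof}

Let $K_a$ be the ball of radius $a$ about the origin of $\Real^q$. By (A2), the density of $u$ equals $\int\one(u\in K_a)\,\mu(da)$ almost everywhere, for some measure $\mu$ on $(0,\infty)$. Since $q\lambda$ is the expected Laplacian of $\rho(|u|)$, the divergence theorem gives
\begin{equation}\label{lambda}
q\lambda=\int\psi(a)\,\mathrm{area}(\partial K_a)\,\mu(da).
\end{equation}
The second lemma is of a familiar type; compare \cite{TT}.

\begin{lem}\label{pop}
We have $M(t,\sigma^2\Gamma)\ge M(0,\sigma^2I)$ for all $t$, $\Gamma$ and $\sigma>0$. For each $\alpha>0$, the difference $M(t,\Gamma)-M(0,I)$ is bounded away from zero on $\{|t|+|\Gamma-I|\ge\alpha\}$.
\end{lem}

\begin{proof}
By Fubini's theorem,
\[
1-M(t,\sigma^2\Gamma)=\int_0^\kappa\!\!\int\mathrm{vol}\big(K_a\cap(t+\Gamma^{1/2}K_{\sigma s})\big)\,\mu(da)\,d\rho(s).
\]
The integrand is at most $\mathrm{vol}(K_{\min(a,\sigma s)})$, which is its value at $(t,\Gamma)=(0,I)$. This proves the first claim. Now let $\sigma=1$ and $(t,\Gamma)\ne(0,I)$. By \eqref{lambda} and (A3), the support of $\mu$ contains a point $a_0\in(0,\kappa)$. The bound on the integrand is strict in a neighborhood of $(a,s)=(a_0,a_0)$, so $M(t,\Gamma)>M(0,I)$. Finally, $M(t,\Gamma)\to1>M(0,I)$ as $|t|+|\Gamma|\to\infty$, because the ellipsoid $t+\Gamma^{1/2}K_\kappa$ then lies in a slab of vanishing width or escapes to infinity. The second claim follows by compactness.
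\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
By Lemma \ref{ulln}, a consistent sequence satisfies $n^{-1}\sum_i\rho(d_i(B_n,\Gamma_n)/\sigma)\to M(0,\sigma^2I)$ in probability for each $\sigma$. The limit is strictly decreasing in $\sigma$, since the density of $u$ is positive near the origin. Taking $\rho=\rho_0$, we get $\sighat\to1$.

Next, let $\bar\sigma_n\to1$ in probability. By \eqref{logscale} and Lemmas \ref{ulln} and \ref{pop},
\begin{equation}\label{crit}
(B_n,\Gamma_n)\text{ is consistent}\iff\frac1n\sum_i\rho\big(d_i(B_n,\Gamma_n)/\bar\sigma_n\big)\le M(0,I)+o_P(1).
\end{equation}
Applying this with $\rho=\rho_1$, first to the initial estimate and then to the MM-estimate, proves consistency.

The same lemmas show that, with probability tending to one, $S(b,\Gamma)\le S(0,I)$ implies $|\Gamma-I|\le1/2$. Given such a pair, let $\cI$ be the set of indices whose term in $S$ is less than one, and project the columns of $b$ onto the span of $\{x_i:i\in\cI\}$. This does not increase $S$. The vectors $X_ib$, $i\in\cI$, are bounded in terms of the sample, and there are finitely many sets $\cI$. Hence the projected matrix lies in a bounded set depending only on the sample, and the minimum is attained.
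\end{proof}

\begin{proof}[Proof of Proposition \ref{Sest}]
Take $\rho=\rho_0$ and put
\[
A_n(\sigma)=\inf_{b,\Gamma}\frac1n\sum_i\rho_0\big(d_i(b,\Gamma)/\sigma\big),\qquad\bar\sigma=\inf_{b,\Gamma}s(b,\Gamma).
\]
The function $A_n$ is continuous by \eqref{logscale}. It is at least $1/2$ to the left of $\bar\sigma$ and at most $1/2$ to the right. Lemmas \ref{ulln} and \ref{pop} give $\E\sup_\sigma|A_n(\sigma)-M(0,\sigma^2I)|\to0$. Hence $\bar\sigma\to1$ in probability, and $A_n(\bar\sigma)=1/2$ with probability tending to one. As $|\sighat-\bar\sigma|\le1/n$, (A4) follows from \eqref{crit}.

There are constants $\sigma_n\to1$ with $\E A_n(\sigma_n)=1/2$. Changing one error changes $A_n$ by at most $1/n$, so $A_n(\sigma_n)=1/2+O_P(n^{-1/2})$ by the Efron--Stein inequality. Let $\sigma_-\le\sigma_+$ be the numbers $\bar\sigma$ and $\sigma_n$ in increasing order, and choose a pair that attains $A_n(\sigma_-)$ up to $1/n$. It is consistent by \eqref{crit}. Therefore the derivative in $\sigma$ of its average loss converges in probability, uniformly on $[\sigma_-,\sigma_+]$, to $-\E\psi_0(|u|)|u|<0$. With probability tending to one we obtain
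\[
A_n(\sigma_+)\le A_n(\sigma_-)+1/n-c(\sigma_+-\sigma_-).
\]
Thus $\sigma_+-\sigma_-=O_P(n^{-1/2})$, which is $o_P(p^{-1/2})$.
\end{proof}

\subsection{A local solution of the estimating equations}

This subsection serves both Theorem \ref{main} (\emph{case 1}) and Theorem \ref{main2} (\emph{case 2}). In both cases $h\to0$, and so $p/n\to0$. From now on $\lambda=\lambda_1$ and $\kappa=\kappa_1$. We fix a small $\delta\in(0,1/2)$, on which $c$ and $C$ do not depend. Then we choose $\eta_0$ small in terms of $\delta$. In case 1 we have $h\ell\le2\eta_0$ for large $n$.

Let $\Theta$ be the set of symmetric matrices $\theta$ with $|\theta-I|\le\delta$. Put $\varrho_\theta(u)=\rho_1(d(u,\theta))$, and let $\phi_\theta(u)$ and $H_\theta(u)$ be its gradient and Hessian in $u$. We omit the subscript when $\theta=I$. Thus
\[
\phi(u)=W(|u|)u,\qquad H(u)=W(|u|)I+\{\psi_1'(|u|)-W(|u|)\}\frac{uu'}{|u|^2},\qquad\E H(u)=\lambda I .
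\]
The function $W(t)=\int_0^1\psi_1'(st)\,ds$ is Lipschitz and $\psi_1'-W$ vanishes at zero, so $H$ is Lipschitz. Also $\varrho_\theta(u)=\varrho(\theta^{-1/2}u)$ equals $1$ for $|u|\ge2\kappa$. Hence $\varrho_\theta(u)$, $\phi_\theta(u)$ and the first derivatives of $\phi_\theta(u)$ in $(\theta,u)$ are bounded and Lipschitz in $(\theta,u)$. Note that $\phi_\theta$ is odd and $H_\theta$ is even. Define
\[
U_\theta=\sum_iX_i^*\phi_\theta(u_i),\qquad\bH=\sum_iX_i^*H(u_i)X_i,\qquad\cE=\{\|\bH-\lambda I\|\le\delta\}.
\]

\begin{lem}\label{hess}
In both cases $\Prob(\cE)\to1$.
\end{lem}

\begin{proof}
The centered summands of $\bH$ have norm at most $Ch$, and so does the sum of their expected squares. The matrix Bernstein inequality gives $\Prob(\cE^c)\le2pq\exp(-c\delta^2/h)$, which settles case 1.

In case 2, fix $b$ with $|b|=1$. The $p$ largest of the numbers $|X_ib|^2$ have sum at most $h(p)$, so they contribute at most $Ch(p)$ to $\ip{b}{(\bH-\lambda I)b}$. The others are at most $h(p)/p$ each. By Hoeffding's inequality, their contribution exceeds $\delta/4$ in absolute value with probability at most $2\exp\{-c\delta^2p/h(p)\}$. Since $h(p)\to0$, a union bound over a $1/4$-net of the unit sphere, with at most $9^{pq}$ points, completes the proof.
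\end{proof}

By symmetry we may write $u_i=\eps_i\bar u_i$, where the $\bar u_i\sim F_0$ and the uniform signs $\eps_i$ are all independent. The event $\cE$ depends only on $\bar u=(\bar u_i)$. \emph{For functions of the errors, $\E_\eps$ and $\|\cdot\|_m$ will refer to the signs alone, with $\bar u\in\cE$ held fixed.} Both $U_\theta$ and its derivative $\partial_\theta U_\theta$ are Rademacher sums. The Khintchine--Kahane inequality and (T2) give, for $m\ge2$,
\begin{equation}\label{L}
\|L\|_m\le C\sqrt{mp},\qquad\text{where }L=\sup_{\theta\in\Theta}\big(|U_\theta|+|\partial_\theta U_\theta|\big).
\end{equation}

In case 1, let $\chi(t)=\chi_0(|t|/\delta)$, where $\chi_0$ is a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In case 2, let $\chi\equiv1$. Put
\begin{gather*}
g_\theta(u,t)=\phi_\theta(u)-H_\theta(u)t+\chi(t)\{\phi_\theta(u-t)-\phi_\theta(u)+H_\theta(u)t\},\\
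G_\theta(u,t)=-\partial_tg_\theta(u,t),\qquad k_\theta(u,t)=g_\theta(-u,t)-g_\theta(u,t).
\end{gather*}
Then $g_\theta(-u,-t)=-g_\theta(u,t)$, and $g_\theta(u,t)=\phi_\theta(u-t)$ wherever $\chi(t)=1$. The expression in braces is $O(|t|^2)$. Its derivatives in $t$ and in $\theta$ are $O(|t|)$, the latter in the sense of a Lipschitz constant. Moreover, the terms $H_\theta(u)t$ cancel in $k_\theta$. It follows that in both cases
\begin{equation}\label{Gk}
\begin{gathered}
G_\theta\text{ and }k_\theta\text{ are bounded by $C$ and are $C$-Lipschitz in }(\theta,t),\\
G_\theta(u,0)=H_\theta(u),\qquad k_\theta(u,0)=-2\phi_\theta(u).
\end{gathered}
\end{equation}
We study the equation
\begin{equation}\label{eq}
\sum_iX_i^*g_\theta(u_i,X_ib)=0 .
\end{equation}
We shall check that on $\cE$, for all signs, all $\theta\in\Theta$ and all $b$ in a suitable set,
\begin{equation}\label{mono}
\Big\|\sum_iX_i^*G_\theta(u_i,X_ib)X_i-\lambda I\Big\|\le C\delta\le\lambda/2 .
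\end{equation}

In case 1 we have $\|G_\theta(u,t)-H(u)\|\le C\delta$ for all $t$, so \eqref{mono} holds for every $b$. By the contraction principle, \eqref{eq} has a unique solution, which we call $b(\theta)$.

In case 2, condition \eqref{D2} provides $\alpha>0$ with $h(\alpha n)\le1/2$ for large $n$. If $|b|^2\le\alpha n$, at most $\alpha n$ indices have $|X_ib|>1$, and so $D(b)\ge|b|^2/2$. As $D$ is nondecreasing along rays, Theorem \ref{cons} gives $|\Bhat|^2=o_P(n)$. Choose $s_n\to0$ with $s_n\ge(p/n)^{1/4}$ and $\Prob(|\Bhat|<s_n\sqrt n)\to1$. In the ball $|b|\le s_n\sqrt n$, at most $s_nn$ indices have $|X_ib|^2>s_n$. The norm in \eqref{mono} is then at most $C\{\delta+\sqrt{s_n}+h(s_nn)\}$, so \eqref{mono} holds in this ball. We let $b(\theta)$ be the minimizer over the ball of the strongly convex function $\sum_i\varrho_\theta(u_i-X_ib)$.

In both cases $b(\theta)$ is an odd function of $\eps$, by uniqueness. Let $\Delta_i$ be its change when $\eps_i$ is reversed. By the strong monotonicity expressed in \eqref{mono}, a perturbation of the left side of \eqref{eq} moves $b(\theta)$ by at most $2/\lambda$ times the norm of the perturbation at $b(\theta)$. In case 2 this follows from the variational inequality for a constrained minimum. Using \eqref{Gk} and $g_\theta(u,t)=\phi_\theta(u)-\int_0^1G_\theta(u,st)t\,ds$, we get
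\begin{equation}\label{basic}
|b(\theta)|\le C|U_\theta|\le CL,\qquad|b(\theta)-b(\tilde\theta)|\le CL|\theta-\tilde\theta|,\qquad|\Delta_i|\le C\sqrt{h_i}.
\end{equation}

For a given $\theta$, call $\eps$ \emph{regular} if $b(\theta)$ solves \eqref{eq} at $\eps$ and at the $n$ sign vectors adjacent to it. In case 1 every $\eps$ is regular. In case 2, $\eps$ is regular if $|U_\theta|\le cs_n\sqrt n$, by \eqref{basic}. The median of $|U_\theta|$ is at most $C\sqrt p=o(s_n\sqrt n)$, so by (T3) the irregular signs have probability at most $2\exp(-c\sqrt n)$. The discrete gradients used below are always bounded by a fixed power of $n$. Therefore irregular signs add only $o(1/n)$ to their second moments, and we shall not mention them again.

The next lemma is the key to the local analysis. For $z\in(\Real^q)^n$, put
\[
f_z(\theta)=\sum_i\ip{z_i}{g_\theta(u_i,X_ib(\theta))},
\]
which is also odd in $\eps$.

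\begin{lem}\label{flip}
Fix $\theta\in\Theta$, a regular $\eps$, and $a\in\Real^{p\times q}$ with $|a|=1$. Put $t_i=X_ib(\theta)$, $G_i=G_\theta(u_i,t_i)$, $k_i=k_\theta(u_i,t_i)$, $\bG=\sum_iX_i^*G_iX_i$ and $w_i=X_i(\bG^*)^{-1}a$. Then
\[
\sum_i\big(\ip{a}{\Delta_i}-\ip{w_i}{k_i}\big)^2\le Ch^2,\qquad\sum_i\ip{a}{\Delta_i}^2\le C,\qquad|\nabla f_z(\theta)|\le C|z| .
\]
\end{lem}

\begin{proof}
By \eqref{Gk} and \eqref{basic}, reversing $\eps_i$ changes $g_\theta(u_j,t_j)$ by
\begin{equation}\label{change}
\one(j=i)\,k_i-G_jX_j\Delta_i+e_{ji},\qquad|e_{ji}|\le C|X_j\Delta_i|^2+Ch\,\one(j=i).
\end{equation}
Equation \eqref{eq} holds before and after the change, so $\bG\Delta_i=X_i^*k_i+\sum_jX_j^*e_{ji}$. Hence
\begin{equation}\label{ident}
\ip{a}{\Delta_i}=\ip{w_i}{k_i}+\sum_j\ip{w_j}{e_{ji}},
\end{equation}
and $\sum_j|w_j|^2\le C$ by \eqref{mono}. Let $\beta^2=\sup_{|a|=1}\sum_i\ip{a}{\Delta_i}^2$, which is finite. Each coordinate of $X_j\Delta_i$ is the inner product of $\Delta_i$ with a matrix of norm $\sqrt{h_j}$. Consequently
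\[
\sum_i|e_{ji}|\le Ch(1+\beta^2),\qquad\sum_j|e_{ji}|\le C|\Delta_i|^2+Ch\le Ch .
\]
By Schur's test, the $n\times n$ matrix $(|e_{ji}|)$ has operator norm at most $Ch(1+\beta)$. Now \eqref{ident} gives $\beta\le C+Ch(1+\beta)$. Since $h\to0$, we conclude that $\beta\le C$ and that this operator norm is at most $Ch$. This proves the first two claims. The third follows from these bounds and from \eqref{change}, which gives
\[
\nabla_if_z=\ip{z_i}{k_i}-\Big\langle\sum_jX_j^*G_j'z_j,\Delta_i\Big\rangle+\sum_j\ip{z_j}{e_{ji}}.\qedhere
\]
\end{proof}

\begin{lem}\label{linear}
Let $\theta_n\in\Theta$ be a function of $\bar u$ that tends to $I$ in probability. Then $\ip{a}{b(\theta_n)-\lambda^{-1}U}\to0$ in probability, for every nonrandom sequence of matrices $a$ with $|a|=1$.
\end{lem}

\begin{proof}
Call this quantity $Y$, and use the notation of Lemma \ref{flip} with $\theta=\theta_n$. We have $\nabla_i\ip{a}{U}=-2\ip{X_ia}{\phi(u_i)}$. By \eqref{Gk}, both $|k_i+2\phi(u_i)|$ and $\|G_i-H(u_i)\|$ are at most $C(|\theta_n-I|+|t_i|)$. Also
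\[
(\bG^*)^{-1}a-\lambda^{-1}a=\lambda^{-1}(\bG^*)^{-1}(\lambda I-\bG^*)a .
\]
Lemma \ref{flip} therefore yields
\[
|\nabla Y|^2\le C\Big\{h^2+|\theta_n-I|^2+|(\bH-\lambda I)a|^2+\sum_i|t_i|^2|X_ia|^2\Big\}.
\]
Since $b(\theta_n)$ is odd, Lemma \ref{flip} and (T1) give $\E_\eps|t_i|^2\le Ch$. The matrix $(\bH-\lambda I)a$ depends only on $\bar u$ and is a sum of independent centered terms, so $\E|(\bH-\lambda I)a|^2\le C\sum_ih_i|X_ia|^2\le Ch$. As $Y$ is odd, (T1) shows that $\E_\eps Y^2\to0$ in probability.
\end{proof}

Let $a$ have one column equal to $a_n$ and the others zero. Then $\ip{a}{\lambda^{-1}U}$ is a coordinate of the leading term of \eqref{lin}. This term converges to $N_q(0,V)$ by Lindeberg's theorem, because $\phi$ is bounded, $\sum_i(a_n'x_i)^2=1$ and $|a_n'x_i|\le\sqrt h$. To obtain \eqref{lin} and \eqref{clt} it thus suffices to find $\theta_n$ as in Lemma \ref{linear} such that
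\begin{equation}\label{goal}
\ip{a}{\Bhat-b(\theta_n)}\to0\quad\text{in probability.}
\end{equation}

\subsection{Proof of Theorem \ref{main}}

Here we are in case 1. We need three more lemmas. The first gives uniformity in $\theta$.

\begin{lem}\label{unif}
Let $|a|=1$, $z\in(\Real^q)^n$, $m\ge\ell$ and $s>0$. Then
\begin{gather}
\Big\|\sup_{\theta}|\ip{a}{b(\theta)}|\Big\|_m\le C\sqrt m,\qquad\Big\|\sup_{\theta}|f_z(\theta)|\Big\|_m\le C\sqrt m\,|z|,\label{sub}\\
\E_\eps\sup_{|\theta-I|\le s}|\ip{a}{b(\theta)-b(I)}|\le C\big(\sqrt{s+h}+h\sqrt\ell\big).\label{equi}
\end{gather}
\end{lem}

\begin{proof}
For a single $\theta$, the bounds \eqref{sub} follow from oddness, Lemma \ref{flip} and (T1). Let $\Theta_2$ be a net of $\Theta$ with mesh $h/p$ and at most $(3p/h)^{\bar q}$ points. Taking a maximum over $\Theta_2$ multiplies an $L^m$ bound by at most $C$, since $m\ge\ell$. By \eqref{Gk} and \eqref{basic}, the Lipschitz constants of $\ip{a}{b(\theta)}$ and $f_z(\theta)$ are at most
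\[
CL\qquad\text{and}\qquad\sup_\theta\Big|\sum_i\partial_\theta\ip{z_i}{\phi_\theta(u_i)}\Big|+CL|z| .
\]
As in \eqref{L}, their $L^m$ norms are at most $C\sqrt{mp}$ and $C\sqrt{mp}\,|z|$. This proves \eqref{sub}.

Now fix $\theta$ and $\tilde\theta$, and put $d=|\theta-\tilde\theta|$ and $\tau=\max_i|X_i(b(\theta)-b(\tilde\theta))|$. When $\theta$ is replaced by $\tilde\theta$, each $G_i$ and $k_i$ in Lemma \ref{flip} changes by at most $C(d+\tau)$. The same then holds for $\bG$ in operator norm and for $(w_i)_i$ in Euclidean norm. By the first claim of that lemma and (T1),
\begin{equation}\label{incr}
\|\ip{a}{b(\theta)-b(\tilde\theta)}\|_m\le C\sqrt m\,(d+h+\|\tau\|_\ell),\qquad2\le m\le\ell .
\end{equation}
This holds for every unit $a$. Taking $m=\ell$ and using \eqref{max}, we get
\[
\|\tau\|_\ell\le C\sqrt{h\ell}\,(d+h+\|\tau\|_\ell).
\]
If $\eta_0$ is small, it follows that $\|\tau\|_\ell\le d+h$. So the left side of \eqref{incr} is at most $C\sqrt m\,(d+h)$.

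Let $\Theta_1$ be a maximal $h$-separated subset of $\Theta$ that contains $I$. We pass from $\theta$ to a nearest point $\theta_2\in\Theta_2$, then to a nearest point $\theta_1\in\Theta_1$, and then to $I$. The first step contributes at most $C\E_\eps Lh/p\le Ch$ to \eqref{equi}. The second contributes at most $Ch\sqrt\ell$, by \eqref{incr} with $m=\ell$ and a maximum over $\Theta_2$. On $\Theta_1$ the increments have $L^{2\bar q}$ norm at most $Cd$, and $|\theta_1-I|\le s+2h$. By (T2), the third step contributes at most $C\sqrt{s+h}$.
\end{proof}

From \eqref{sub} and \eqref{max} we obtain
\begin{equation}\label{fitted}
\Big\|\sup_\theta\max_i|X_ib(\theta)|\Big\|_\ell\le C\sqrt{h\ell}\le\delta/2 .
\end{equation}
By Markov's inequality, the event $\cE_1=\cE\cap\{\sup_\theta\max_i|X_ib(\theta)|\le\delta\}$ has probability tending to one. On $\cE_1$ the cutoff $\chi$ has no effect, so $b(\theta)$ is a stationary point of $\sum_i\varrho_\theta(u_i-X_ib)$ for every $\theta\in\Theta$. It remains to show that it is the absolute minimum.

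By Lemma \ref{pop} and $\lambda>0$, there are constants $c_0>0$ and $K\ge1$, independent of $\delta$, such that
\begin{equation}\label{c0}
\E\varrho(u-t)-\E\varrho(u)\ge c_0\min(|t|^2,1),\qquad\E\zeta(u)\ge c_0,
\end{equation}
where $\zeta(u)=\one(|u|\le K-2\kappa-1)-\varrho(u)$. Let $|t|_\infty$ be the largest absolute coordinate of $t\in\Real^q$.

Fix $r\ge\delta^2/h$. Consider pairs $(\cI,\cV)$, where $\cI\subset\{1,\dots,n\}$ and $\cV$ is a subspace of $(\Real^q)^n$. We say that such a pair \emph{covers} $\gamma\in\Real^{p\times q}$ if there is $e\in\Real^{p\times q}$ such that
\begin{equation}\label{cover}
\begin{gathered}
|e|^2\le320r,\qquad\max_i|X_ie|\le\delta,\qquad\cI=\{i:|X_i(\gamma-e)|_\infty>K\},\\
z:=\big(\one(i\notin\cI)\,X_i(\gamma-e)\big)_i\in\cV .
\end{gathered}
\end{equation}
The following lemma concerns only the design. It is essential that its bounds involve neither $n$ nor the size of $\gamma$.

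\begin{lem}\label{covering}
There is a random family $\cU$ of at most $\exp(Crh\ell/\delta^2)$ pairs $(\cI,\cV)$, each with $\#\cI\le Cr$ and $\dim\cV\le Crh/\delta^2$, such that every fixed $\gamma$ with $D(\gamma)\le2r$ is covered by a member of $\cU$ with probability at least $1/2$.
\end{lem}

\begin{proof}
\emph{Step 1: a partition of the design.} Let $N$ be the power of two with $1/2400<Nh\le1/1200$. We claim that the indices can be split into $N$ classes $J$, each satisfying $N\sum_{i\in J}x_ix_i'\succeq I/2$. We halve repeatedly, as in \cite{NOU}. Suppose that a class has $A_J=\sum_{i\in J}x_ix_i'\succeq2^{-j}I$ before the $j$th halving. Apply (T5) to the vectors $A_J^{-1/2}x_i$, with $\alpha=2^jh$. The upper bound for one half is a lower bound for the other, so the matrix of each half is at least $\frac12(1-5\sqrt{2^jh})A_J$. Since $\sum_{2\le2^j\le N}5\sqrt{2^jh}\le1/2$, the claim follows by induction.

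\emph{Step 2: a small weighted subsample.} Choose one class $J$ uniformly at random. Retain each $i\in J$ independently with probability $\pi_i=\min(1,160N^2ph_i)$, and let $J_0$ be the retained set. Put $\omega_i=N/\pi_i$ for $i\in J_0$ and $\omega_i=0$ otherwise, and let $A=\sum_i\omega_ix_ix_i'$. Then $\E\omega_i\le1$. Given $J$,
\[
\E|A-NA_J|^2\le\sum_{0<\pi_i<1}\frac{N^2h_i^2}{\pi_i}\le\frac1{160},\qquad\E\,\#J_0\le160N^2p^2\le\frac{(p/h)^2}{10}.
\]
So with probability at least $0.8$ we have $A\succeq I/4$ and $\#J_0\le(p/h)^2$. If this fails, we let $\cU$ be empty.

If $D(\gamma)\le2r$, then $\sum_i\omega_i\min(|X_i\gamma|^2,1)\le20r$ with probability at least $0.9$. Assume that all these events occur, and let $T=\{i\in J_0:|X_i\gamma|>1\}$. As $\omega_i\ge N$ on $J_0$, we have $\#T\le20r/N\le Crh$. There are at most $\exp(Crh\ell)$ subsets of $J_0$ of this size. Let $\cW_T$ be the space of matrices whose columns lie in the span of $\{A^{-1}x_i:i\in T\}$. Then $\gamma\in\gamma_1+\cW_T$, where
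\[
\gamma_1=A^{-1}\sum_{i\notin T}\omega_ix_ix_i'\gamma .
\]
By the Cauchy--Schwarz inequality,
\[
\ip{\gamma_1}{A\gamma_1}=\sum_{i\notin T}\omega_i\ip{X_i\gamma_1}{X_i\gamma}\le\ip{\gamma_1}{A\gamma_1}^{1/2}\sqrt{20r}.
\]
Hence $|\gamma_1|^2\le80r$.

\emph{Step 3: a net.} By \eqref{max}, a standard Gaussian matrix $\xi$ satisfies $\E\max_i|X_i\xi|\le C\sqrt{h\ell}$. By (T4), the ball of radius $\sqrt{80r}$ contains a $\delta$-net for the norm $\max_i|X_i\cdot|$ with at most $\exp(Crh\ell/\delta^2)$ points. Let $\gamma_0$ be a point of the net closest to $\gamma_1$, and put $e=\gamma_1-\gamma_0$. The first two conditions in \eqref{cover} hold, and $D(\gamma-e)\le2D(\gamma)+2|e|^2\le644r$. Furthermore, $\gamma-e$ belongs to $\cW=\cW_T+\Real\gamma_0$. As $T$ and $\gamma_0$ vary we obtain at most $\exp(Crh\ell/\delta^2)$ spaces $\cW$. Since $rh/\delta^2\ge1$, each has dimension $\nu\le\min(pq,Crh/\delta^2)$.

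\emph{Step 4: counting the sets $\cI$.} Fix $\cW$, and consider the sets $\cI(w)=\{i:|X_iw|_\infty>K\}$ for $w\in\cW$ with $D(w)\le644r$. Each has at most $644r$ elements. To count them we may assume $\nu\ge1$. Choose one representative $w$ for each set. Among the representatives, choose a basis $(w_l)$ of their span with maximal volume. By Cramer's rule, every representative has coefficients in $[-1,1]$ in this basis. So $i\in\cI(w)$ implies $|X_iw_l|>1/\nu$ for some $l$, and at most $644\nu^3r$ indices have this property. The set $\cI(w)$ is therefore determined by the signs of at most $C\nu^3r$ fixed affine functions on $\cW$. It follows that there are at most $(C\nu^3r)^\nu$ such sets. If $r\le(p/h)^2$, the logarithm of this number is at most $C\nu\ell\le Crh\ell/\delta^2$. If $r>(p/h)^2$, it is at most $Cp\log r\le Cp\sqrt r\le Crh$.

Finally, let $\cU$ consist of the pairs $(\cI,\cV)$, where $\cW$ is one of the spaces of Step 3, $\cI$ is one of its sets from Step 4, and $\cV=\{(\one(i\notin\cI)X_iw)_i:w\in\cW\}$. This family does not depend on $\gamma$, and it covers $\gamma$ with probability at least $0.7$.
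\end{proof}

\begin{lem}\label{global}
With probability tending to one, for every $\theta\in\Theta$ the point $b(\theta)$ is the unique absolute minimum of $b\mapsto\sum_i\varrho_\theta(u_i-X_ib)$.
\end{lem}

\begin{proof}
We work on $\cE_1$. Put $\hat u_i=u_i-X_ib(\theta)$, so that $|\hat u_i-u_i|\le\delta$. We must show that
\[
F_\theta(\gamma)=\sum_i\{\varrho_\theta(\hat u_i-X_i\gamma)-\varrho_\theta(\hat u_i)\}
\]
is positive for $\gamma\ne0$. In the ball $|\gamma|^2\le\delta^2/h$ we have $\max_i|X_i\gamma|\le\delta$, so the Hessian of $F_\theta$ is within $C\delta$ of $\lambda I$. Since $0$ is a stationary point, the claim holds in this ball. Also $D(\gamma)=|\gamma|^2$ there, and hence $D(\gamma)\ge\delta^2/h$ outside it. It remains to treat the shells $r\le D(\gamma)\le2r$, where $r=2^j\delta^2/h$ and $j\ge0$.

\emph{A lower bound.} Let $\gamma$ be in such a shell and be covered by $(\cI,\cV)$, with $e$ and $z$ as in \eqref{cover}. Write $e_i=X_ie$. Since $D(\gamma-e)\le644r$, we have $\#\cI\le644r$, and $z$ belongs to
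\[
\mathcal Z=\{z\in\cV:\ |z|^2\le644qK^2r,\ \max_i|z_i|_\infty\le K\}.
\]
By stationarity, $\sum_i\ip{\phi_\theta(\hat u_i)}{e_i}=0$. We add this sum to $F_\theta(\gamma)$ term by term.

Suppose that $i\in\cI$. Then $|X_i\gamma|\ge K-\delta$, so $\varrho_\theta(\hat u_i-X_i\gamma)=1$ whenever $|u_i|\le K-2\kappa-1$. The $i$th term is thus at least $\zeta(u_i)-C\delta$.

Suppose that $i\notin\cI$. Then $X_i\gamma=z_i+e_i$, and the $i$th term equals $R_\theta(\hat u_i,z_i+e_i)-\ip{\phi_\theta(\hat u_i)}{z_i}$, where
\[
R_\theta(u,t)=\varrho_\theta(u-t)-\varrho_\theta(u)+\ip{\phi_\theta(u)}{t}=\int_0^1(1-s)\,t'H_\theta(u-st)t\,ds .
\]
The terms $\ip{\phi_\theta(\hat u_i)}{z_i}$ add up to $f_z(\theta)$. Replacing $R_\theta(\hat u_i,t)$ by $R(u_i,t)$ causes an error of at most $C\delta|t|^2$, and these errors add up to at most $C\delta r$. Note that $\E R(u,t)=\E\varrho(u-t)-\E\varrho(u)$. Put $\bar R(u,t)=R(u,t)-\E R(u,t)$. As a function of $t$, it vanishes at zero together with its gradient. Its Hessian is bounded and Lipschitz, and equals $H(u)-\lambda I$ at zero. Hence
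\begin{align*}
\bar R(u_i,z_i+e_i)={}&\bar R(u_i,z_i)+\ip{\partial_t\bar R(u_i,z_i)}{e_i}\\
&+\tfrac12e_i'(H(u_i)-\lambda I)e_i+O\big((|z_i|+|e_i|)|e_i|^2\big).
\end{align*}
We sum over $i\notin\cI$. The remainders give $O(\delta r)$, since $|e_i|\le\delta$. The quadratic terms give $\frac12\ip{e}{(\bH-\lambda I)e}+O(\delta^2\#\cI)$, which is also $O(\delta r)$. Put
\[
Y(z)=\sum_i\bar R(u_i,z_i),\qquad Z(z)=\sum_iX_i^*\partial_t\bar R(u_i,z_i).
\]
By \eqref{c0}, the expectations that we have subtracted, together with $\#\cI\cdot\E\zeta$, add up to at least $c_0D(\gamma)$. We have shown that
\begin{equation}\label{lower}
F_\theta(\gamma)\ge(c_0-C\delta)r-C\,\Xi(\cI,\cV),
\end{equation}
where
\[
\Xi(\cI,\cV)=\Big|\sum_{i\in\cI}\big(\zeta(u_i)-\E\zeta\big)\Big|+\sup_{z\in\mathcal Z}\Big\{\sup_\theta|f_z(\theta)|+|Y(z)|+\sqrt r\,|Z(z)|\Big\}.
\]

\emph{Concentration.} We claim that there is a constant $C_1$, independent of $\delta$, such that for every fixed pair with $\#\cI\le644r$,
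\begin{equation}\label{conc}
\Prob\big(\cE\cap\{\Xi(\cI,\cV)>C_1\delta r\}\big)\le C(C/\delta)^{\dim\cV}\exp(-c\delta^2r).
\end{equation}
Hoeffding's inequality handles the sum over $\cI$.

For a unit vector $z$, apply \eqref{sub} and Markov's inequality with $m=c\delta^2r$. This is allowed, because $m\ge c\delta^4/h\ge\ell$ when $\eta_0$ is small. We find that on $\cE$ the event $\sup_\theta|f_z(\theta)|>\delta\sqrt r$ has probability at most $\exp(-c\delta^2r)$. As $f_z$ is linear in $z$, a $1/2$-net of the unit sphere of $\cV$ handles this term.

For fixed $z\in\mathcal Z$, the terms of $Y(z)$ are independent, centered and bounded by $C|z_i|^2$, and $\sum_i|z_i|^4\le Cr$. Hoeffding's inequality gives $\Prob(|Y(z)|>\delta r)\le2\exp(-c\delta^2r)$. The vectors $\partial_t\bar R(u_i,z_i)$ are independent, centered and bounded by $C|z_i|\le C$. So $\E|Z(z)|^2\le Chr=o(r)$, and (T3) gives $\Prob(|Z(z)|>\delta\sqrt r)\le2\exp(-c\delta^2r)$. On $\mathcal Z$, the functions $Y$ and $\sqrt r\,Z$ are $C\sqrt r$-Lipschitz. A union bound over a $\delta\sqrt r$-net of $\mathcal Z$ completes the proof of \eqref{conc}.

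\emph{Conclusion.} Let $\delta$ be so small that the right side of \eqref{lower} is positive when $\Xi\le C_1\delta r$. Let $\mathcal B_r$ be the event that $\cE_1$ occurs and $F_\theta(\gamma)\le0$ for some $\theta\in\Theta$ and some $\gamma$ in the shell. Draw the family $\cU$ of Lemma \ref{covering} independently of the errors. For each outcome in $\mathcal B_r$, fix one such $\gamma$. With probability at least $1/2$ it is covered by a member of $\cU$, and that member must have $\Xi>C_1\delta r$. By Fubini's theorem and \eqref{conc},
\[
\Prob(\mathcal B_r)\le C\exp\big\{Crh\ell\,\delta^{-2}\log(C/\delta)-c\delta^2r\big\}\le C\exp(-c\delta^2r/2),
\]
provided $\eta_0$ is small enough. The sum of these bounds over $r=2^j\delta^2/h$ tends to zero, because $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{cons}, $\Sighat\to I$ in probability. The absolute MM-estimate minimizes $\sum_i\varrho_{\Sighat}(u_i-X_ib)$ over $b$. So Lemma \ref{global} gives $\Bhat=b(\Sighat)$ with probability tending to one. Since $h\sqrt\ell\to0$, inequality \eqref{equi} yields \eqref{goal} with $\theta_n=I$. The last assertion follows from the first inequality in \eqref{fitted}.
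\end{proof}

\subsection{Proofs of Theorem \ref{main2} and Corollary \ref{random}}

\begin{proof}[Proof of Theorem \ref{main2}]
We are in case 2. With probability tending to one, $\cE$ occurs, $\Sighat\in\Theta$, and $\Bhat$ is a stationary point inside the ball on which the loss is strongly convex. Then $\Bhat=b(\Sighat)$. By \eqref{L} and \eqref{basic}, property \eqref{goal} will follow if we find a function $\theta_n$ of $\bar u$ with values in $\Theta$ such that
\begin{equation}\label{stable}
|\Sighat-\theta_n|=o_P(p^{-1/2}).
\end{equation}

Put $T(u)=\phi(u)u'-q^{-1}\ip{\phi(u)}{u}I$ and $T_\theta(u)=T(\theta^{-1/2}u)$. This is a symmetric matrix with trace zero. It is even in $u$, and it is bounded and has bounded Lipschitz derivatives in $(\theta,u)$. Define
\[
\Psi_0(\theta)=\frac1n\sum_iT_\theta(u_i)+(\log\det\theta)I,\qquad\Psi_1(\theta)=\frac1n\sum_i\{T_\theta(u_i-X_ib(\theta))-T_\theta(u_i)\}.
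\]
If $A$ is symmetric with trace zero, replacing $\Sighat^{-1/2}$ by $e^{sA}\Sighat^{-1/2}$ preserves the determinant. The derivative of $S$ at $s=0$ must therefore vanish, which gives
\begin{equation}\label{shape}
(\Psi_0+\Psi_1)(\Sighat)=(2q\log\sighat)I .
\end{equation}

Let $\mathbf J$ be the derivative of $\E\Psi_0$ at $I$, a linear map on the symmetric matrices. We check that it is invertible. By spherical symmetry $\E T(su)=0$ for all $s$, so $\mathbf JI=qI$. The map $\mathbf J$ preserves the matrices with trace zero. If $A\ne0$ is such a matrix, the field $u\mapsto Au$ has divergence zero, and the divergence theorem gives
\[
-2\ip{\mathbf JA}{A}=\frac{d}{ds}\E\ip{T(e^{sA}u)}{A}\Big|_{s=0}=\int\frac{\psi_1(a)}{a^2}\Big(\int_{\partial K_a}(u'Au)^2\Big)\mu(da).
\]
This is positive by \eqref{lambda} and (A3).

The function $\Psi_0$ depends only on $\bar u$. By the law of large numbers, $\Psi_0(I)\to0$ in probability, and the derivative of $\Psi_0$ on $\Theta$ is within $C\delta+o_P(1)$ of $\mathbf J$. By \eqref{basic}, the supremum and the Lipschitz constant of $\Psi_1$ are at most $CL/\sqrt n=o_P(1)$. Those of $\E_\eps\Psi_1$ are at most $C\sqrt{p/n}$. So for small $\delta$, with probability tending to one, both $\Psi_0+\Psi_1$ and $\Psi_0+\E_\eps\Psi_1$ differ from $\mathbf J$ by maps with Lipschitz constant at most $1/(2\|\mathbf J^{-1}\|)$. Since $\log\sigma_n\to0$, the contraction principle provides $\theta_n=\theta_n(\bar u)\to I$ such that, with probability tending to one,
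\[
(\Psi_0+\E_\eps\Psi_1)(\theta_n)=(2q\log\sigma_n)I .
\]
Comparing with \eqref{shape}, we obtain
\[
|\Sighat-\theta_n|\le C|\log(\sighat/\sigma_n)|+C|\Psi_1(\theta_n)-\E_\eps\Psi_1(\theta_n)| .
\]
The first term is $o_P(p^{-1/2})$ by (A5). For the second, reversing $\eps_i$ changes any given entry of $n\Psi_1(\theta_n)$ by
\[
O(1)+\Big\langle\sum_jX_j^*\xi_j,\Delta_i\Big\rangle+O(|\Delta_i|^2),
\]
where $-\xi_j$ is the gradient of that entry of $T_{\theta_n}$ at $u_j-X_jb(\theta_n)$. The vectors $\xi_j$ are bounded and do not depend on $i$, and $|\sum_jX_j^*\xi_j|^2\le Cn$. By Lemma \ref{flip}, each entry of $\Psi_1(\theta_n)$ has squared discrete gradient at most $C/n$. By (T1) the second term is $O_P(n^{-1/2})$, and \eqref{stable} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{random}]
Here we normalize by $Q=I$ instead of $X'X=I$. For each integer $m$, the argument of Lemma \ref{ulln} shows that $n^{-1}\sum_i\min((a'x_i)^2,m)$ differs from its mean by $o_P(1)$, uniformly over $|a|=1$. By hypothesis the same is true without truncation. Subtracting, we get
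\[
\sup_{|a|=1}\frac1n\sum_i\big((a'x_i)^2-m\big)_+\le\alpha_m+o_P(1),
\]
where $\alpha_m\to0$ by uniform integrability. Hence $h(k)\le2mk/n+2\alpha_m+o_P(1)$, uniformly in $k$. Every subsequence has a further subsequence along which, almost surely, these countably many $o_P(1)$ terms tend to zero, $\|X'X/n-I\|\to0$, and (A4) and (A5) hold conditionally on $X$. Along it \eqref{D2} holds almost surely, and Theorem \ref{main2} applies conditionally on $X$. The result follows by bounded convergence, since $n\,a_n'(X'X)^{-1}a_n/|a_n|^2\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

(a) Take $a_n=x_i/|x_i|$, where $h_i=h$. The leading term of \eqref{lin} is the sum of $\lambda^{-1}\sqrt h\,\phi(u_i)$ and an independent centered vector with bounded variance. Suppose that $h$ has a positive limit along a subsequence. Passing to a further subsequence, we find that a coordinate of $N_q(0,V)$ has a bounded nondegenerate convolution factor. This contradicts Cram\'er's theorem that all factors of a normal law are normal.

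\medskip
(b) We keep $B_0=0$ and $\Sigma_*=I$, but do not normalize $X$. Fix $u_0\ne0$ in the interior of the support of $F_0$, and let $\alpha=\varrho(u_0)/3>0$. Choose $s>0$ so small that
\[
\varrho_\theta(u-t)\ge2\alpha\quad\text{and}\quad\varrho_\theta(u-u_0)\le\alpha\qquad\text{whenever }|u-u_0|,\ |t|,\ |\theta-I|\le s .
\]
Put $\pi=\Prob(|u-u_0|\le s)>0$, fix an integer $N>1/\alpha$, and let $\eta_1=N\log(1/\pi)$.

Given $\eta>\eta_1$ and an integer $m\to\infty$, let $p=\lceil\exp(\eta m)\rceil$ and $n=(N+1)mp$. The design consists of $p$ blocks. Block $j$ has $m$ rows equal to the $j$th coordinate vector, and $Nm$ \emph{small} rows equal to that vector divided by $p$. Then $X'X=m(1+N/p^2)I$. Hence $h\sim1/m=(N+1)p/n$ and $h\log p\to\eta$. By Theorem \ref{cons}, with probability tending to one the absolute minimum exists and $|\Sighat-I|\le s$.

Since $p\pi^{Nm}\to\infty$, with probability tending to one there is a block $j$ in which the errors of all the small rows are within $s$ of $u_0$. For fixed $\Gahat$, the $j$th row $\beta_j$ of $B$ affects only the terms of $S$ in block $j$. If $|\beta_j|\le sp$, these terms add up to at least $2\alpha Nm$. If $\beta_j=pu_0'$, they add up to at most $m+\alpha Nm<2\alpha Nm$. Therefore $|\Bhat|>sp$ with probability tending to one, and then some column of $\Bhat$ has norm at least $sp/\sqrt q$.

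Let $a$ be uniform on the unit sphere of $\Real^p$ and independent of the data. Its inner product with a fixed unit vector, multiplied by $\sqrt p$, is asymptotically standard normal. So $\Prob(|\Bhat'a|\le p^{1/4})\to0$. By Fubini's theorem, the same holds for some nonrandom unit vectors $a_n$. Normalizing them to be a contrast multiplies them by at least $\sqrt m$, and the proof is complete. \qed

\end{document}
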